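\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\bsigma}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bpi}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\title{A short proof of the Hurewicz theorem for quasi-Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Brecht proved that if a co-analytic subset of a quasi-Polish space is not quasi-Polish, then it has a $\bpi2$-subset homeomorphic to one of four countable spaces $S_0$, $S_D$, $S_1$, and $S_2$. We give a short direct proof. Working with the Cantor topology and the inclusion order on $\Pw$, we obtain $S_D$ and $S_1$ from a convergent sequence, and $S_0$ and $S_2$ from a single tree construction. The classical theorem of Hurewicz is not assumed. The same argument proves a separation form of the theorem.
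\end{abstract}

\maketitle

\section{Introduction}

Quasi-Polish spaces were introduced by M.~de Brecht \cite{dB13}, following work of V.~Selivanov \cite{selivanov}, as a common setting for the descriptive set theory of Polish spaces and of $\omega$-continuous domains. One classical result that has been carried over to this setting is the theorem of W.~Hurewicz \cite{hurewicz} that every non-Polish co-analytic subset of a Polish space contains a relatively closed copy of the rationals. Without metrizability there are four obstructions instead of one:
\begin{itemize}
\item $S_2$ is the rationals with their usual topology.
\item $S_1$ is $\omega$ with the cofinite topology.
\item $S_D$ is $\omega$ with the topology whose non-empty open sets are the final segments $\{m\mid m\geq n\}$.
\item $S_0$ is the tree $\omega^{<\omega}$ with the coarsest topology in which every cone $\{t\mid s\preceq t\}$ is closed, where $\preceq$ is the prefix order.
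\end{itemize}
De Brecht \cite[Theorem 7.2]{dB18} showed that a co-analytic subset of a quasi-Polish space fails to be quasi-Polish exactly when one of these spaces embeds in it as a $\bpi2$-subset. We give a short proof of this result (Theorem~\ref{thm:main} below).

The proof in \cite{dB18}, which is the only one we know of, passes through several classes of spaces. It classifies the countable perfect $T_D$-spaces by three separate constructions, characterizes the completely Baire spaces, and shows that completely Baire $\bpi3$-spaces are quasi-Polish. It then identifies the countable $\bpi3$-spaces by a transfinite derivative, and finds $S_0$ by a procedure with restarts that is analyzed using K\"onig's lemma. Finally, Hurewicz's theorem reduces the general case to the countable one. We need none of these intermediate results, and we do not need Hurewicz's theorem.

Instead, we embed the given space $X$ in $\Pw$, take limits in the Cantor topology, and control the topology of $X$ through the inclusion order. If $X$ is not sober, Ramsey's theorem extracts $S_D$ or $S_1$ from a convergent sequence. If $X$ is sober, we parametrize part of its complement by a continuous map $f$, and build a tree of points of $X$ whose branches converge to values of $f$. The outcome is decided in advance by asking whether the compact sets $\overline{f(U)}$, for $U$ open, have greatest elements. If densely many do we obtain $S_0$, and if none does we obtain $S_2$. One application of the Baire category theorem lets us avoid ever placing a point above an earlier one, so the construction never restarts.

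Several ingredients come from earlier work. Discarding a largest ``small'' open set and then building a tree of convergent sequences is a standard route to Hurewicz's theorem; see Solecki \cite{solecki}, and see Sta\v s \cite{stas} and Repick\'y \cite{repicky} for elementary proofs of the classical result. Our separation statement (Theorem~\ref{thm:separation}) is modelled on that of Kechris, Louveau, and Woodin \cite{KLW}. That non-sober spaces contain $S_D$ or $S_1$ is due to de Brecht \cite[Theorem 4.3]{dB18}. It was extended by Miao, Jia, Shen, and Li \cite{MJSL} (see also the exposition \cite{JGL}), and we reprove the form we need. Refining the topology to a Polish one is also the last step in \cite{dB18}, and our enumeration of the tree and our check of the topology of $S_0$ are adapted from the proof of Lemma~6.4 there. What is new is the dichotomy on greatest elements, and the resulting direct construction of both $S_0$ and $S_2$.

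Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:nonsober} and~\ref{sec:sober} treat non-sober and sober spaces, and Section~\ref{sec:coanalytic} combines the two.

\section{Preliminaries}\label{sec:prelim}

A subset of a topological space is $\bsigma2$ if it is a countable union of differences of open sets, and $\bpi2$ if its complement is $\bsigma2$. A subset of a quasi-Polish space is \emph{analytic} if it is empty or a continuous image of $\baire$, and \emph{co-analytic} if its complement is analytic.

We identify $\ell\in\omega$ with $\{0,\dots,\ell-1\}$ and use two topologies on $\Pw$. The \emph{Scott topology} has the basic open sets $\up a=\{z\mid a\subseteq z\}$ for finite $a$. The finer \emph{Cantor topology} is compact and metrizable, and has a basis of clopen \emph{cylinders}
\[ [z]_\ell=\{w\mid w\cap\ell=z\cap\ell\}. \]
Subspaces of $\Pw$, and the classes $\bsigma2$ and $\bpi2$, always refer to the Scott topology. The notation $\overline E$ always means the Cantor closure of $E$. We say that $S\subseteq X$ is \emph{Cantor-closed in $X$} if $\overline S\cap X=S$. We write $\dn y=\{x\mid x\subseteq y\}$, which is closed in both topologies, and $\dn K=\bigcup_{y\in K}\dn y$.

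Besides the Baire category theorem and Ramsey's theorem for pairs, we use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The quasi-Polish spaces are, up to homeomorphism, the $\bpi2$-subsets of $\Pw$ \cite[Theorem 24]{dB13}. In particular, $\bpi2$-subspaces of quasi-Polish spaces are quasi-Polish.
\item\label{F2} The image of a Borel map from $\baire$ to a Polish space is analytic \cite[14.4]{kechris}.
\item\label{F3} (Sierpi\'nski) A non-empty countable metrizable space without isolated points is homeomorphic to $S_2$ \cite[7.12]{kechris}.
\end{enumerate}

\begin{lem}\label{lem:basic}
Let $S\subseteq X\subseteq\Pw$ and $K\subseteq\Pw$.
\begin{enumerate}
\item Every cylinder is the intersection of a Scott-open set and a Scott-closed set. Hence if $S$ is Cantor-closed in $X$, then $S\in\bpi2(X)$.
\item If $K$ is Cantor-closed, then $\dn K$ is Scott-closed.
\end{enumerate}
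\end{lem}
\begin{proof}
(1) We have $[z]_\ell=\up(z\cap\ell)\cap\dn(z\cup(\omega\setminus\ell))$, and every Cantor-open set is a countable union of cylinders.

(2) If $x\notin\dn K$, then the Cantor-open sets $\{y\mid i\notin y\}$, for $i\in x$, cover $K$. By compactness, those with $i$ in some finite $a\subseteq x$ already do. Then $\up a$ is a neighborhood of $x$ that misses $\dn K$.
\end{proof}

\begin{defi}
A number $\ell$ \emph{resolves} a finite set $E\subseteq\Pw$ if $a\cap\ell\subseteq b$ implies $a\subseteq b$ for all $a,b\in E$.
\end{defi}

All sufficiently large $\ell$ resolve $E$. If $\ell$ resolves $E$ and $a,b\in E$, then
\begin{equation}\label{eq:resolve}
a'\in[a]_\ell,\quad b'\in[b]_\ell,\quad a'\subseteq b'\qquad\Longrightarrow\qquad a\subseteq b.
\end{equation}

\section{Non-sober spaces}\label{sec:nonsober}

\begin{defi}
A set $X\subseteq\Pw$ is \emph{sober} if $z\in\overline{X\cap\dn z}$ implies $z\in X$, for every $z\in\Pw$.
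\end{defi}

This agrees with the usual meaning of the word, but we only use the definition as stated.

\begin{thm}[cf.\ {\cite[Theorem 4.3]{dB18}}]\label{thm:nonsober}
If $X\subseteq\Pw$ is not sober, then some set that is Cantor-closed in $X$ is homeomorphic to $S_D$ or $S_1$.
\end{thm}
\begin{proof}
Take $z\notin X$ and points $x_n\in X\cap\dn z$ converging to $z$ in the Cantor topology. Each $x_m$ is a proper subset of $z$, so $x_n\not\subseteq x_m$ for all large $n$. Passing to a subsequence, we may assume this holds for all $n>m$. By Ramsey's theorem, we may further assume that the sequence is either strictly increasing or an antichain.

Let $S=\{x_n\mid n\in\omega\}$. Since $\overline S=S\cup\{z\}$, the set $S$ is Cantor-closed in $X$. A Scott-open set that meets $S$ contains $z$, and hence contains all but finitely many $x_n$. Also, each $S\setminus\dn x_n$ is open in $S$. For an antichain, these two facts say that $S$ has the cofinite topology. For an increasing sequence, the sets $S\setminus\dn x_n$ are the proper final segments, and every non-empty open set is a final segment, so $S$ is homeomorphic to $S_D$.
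\end{proof}

\section{Sober spaces}\label{sec:sober}

In this section, $X\subseteq\Pw$ is sober and $A\subseteq\Pw\setminus X$ is analytic in the Cantor topology. We assume that no $\bsigma2$-set contains $A$ and is disjoint from $X$, and we find a copy of $S_0$ or $S_2$ in $X$. The first step is to parametrize part of $A$. For a map $f\colon F\to A$ and $U\subseteq F$, we write $K(U)=\overline{f(U)}$.

\begin{lem}\label{lem:param}
There are a non-empty Polish space $F$, a Cantor-continuous map $f\colon F\to A$, and a cylinder $N\supseteq f(F)$ with the following properties.
\begin{enumerate}
\item For every non-empty open $U\subseteq F$ and every $\ell$, there are $y\in K(U)$ and $x\in X\cap[y]_\ell$ with $x\subseteq y$.
\item The set $D=\{p\in F\mid X\cap N\cap\dn f(p)=\emptyset\}$ is dense in $F$.
\item One of two cases holds.
\begin{description}
\item[Case I] Every non-empty open subset of $F$ contains an open set $U$ such that $K(U)$ has a greatest element under inclusion.
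\item[Case II] For no open $U\subseteq F$ does $K(U)$ have a greatest element.
\end{description}
\end{enumerate}
\end{lem}
\begin{proof}
Our assumption implies $A\neq\emptyset$, so there is a Cantor-continuous surjection $f\colon\baire\to A$. Call $E\subseteq\baire$ \emph{small} if $f(E)$ is contained in a $\bsigma2$-set disjoint from $X$. Small sets are closed under subsets and countable unions, so there is a largest small open set $W$. Put $F=\baire\setminus W$ and restrict $f$ to $F$. Then $F\neq\emptyset$ because $\baire$ is not small. By the maximality of $W$, no non-empty open subset of $F$ is small.

Given $U$ and $\ell$ as in (1), shrink $U$ so that $f(U)$ lies in a single cylinder $[z]_\ell$. The set $[z]_\ell\cap\dn K(U)$ contains $f(U)$ and is $\bsigma2$ by Lemma~\ref{lem:basic}, so it contains some $x\in X$. Take $y\in K(U)$ with $x\subseteq y$. Then $[y]_\ell=[z]_\ell$, which proves (1). Note that (1) persists when $F$ is replaced by a non-empty open subspace.

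Since $X$ is sober and $f$ takes no values in $X$, the countably many sets
\[ D_N=\{p\in F\mid f(p)\in N\text{ and }X\cap N\cap\dn f(p)=\emptyset\},\qquad N\text{ a cylinder}, \]
cover $F$. By the Baire category theorem, some $D_N$ is dense in a non-empty open set. Replace $F$ by that open set. Then (2) holds, and $f(F)\subseteq N$ by continuity.

Finally, if Case I fails, replace $F$ by a non-empty open set witnessing the failure. This preserves (1) and (2), and Case II holds.
\end{proof}

Fix $F$, $f$, $N$, and $D$ as in the lemma, and a complete metric on $F$.

\begin{defi}
A triple $(U,x,y)$ is \emph{admissible} if $U\subseteq F$ is open, $x\in X\cap N$, $x\subseteq y\in K(U)$, and
\begin{itemize}
\item in Case I, $x=y$ is the greatest element of $K(U)$;
\item in Case II, either $x=y$ or $y\notin X$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:admissible}
For every non-empty open $V\subseteq F$ and every $\ell$, there is an admissible triple $(U,x,y)$ with $U\subseteq V$ and $x\in[y]_\ell$.
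\end{lem}
\begin{proof}
We may take $\ell$ so large that $[y]_\ell\subseteq N$ for all $y\in N$. In Case II, let $U=V$, take $x$ and $y$ from Lemma~\ref{lem:param}(1), and replace $x$ by $y$ if $y\in X$.

In Case I, choose an open $U\subseteq V$ such that $K(U)$ has a greatest element $y$. For each $k$, apply Lemma~\ref{lem:param}(1) to the non-empty open set $U\cap f^{-1}([y]_k)$ and to $k$. This gives a point of $X\cap[y]_k$ that is included in an element of $K(U)$, and hence in $y$. Thus $y\in\overline{X\cap\dn y}$, so $y\in X$ by sobriety, and $(U,y,y)$ is admissible.
\end{proof}

We now build the tree. Identify $\omega^{<\omega}$ with $\omega$ by an enumeration that lists each sequence after its proper prefixes. Thus $0$ is the root, every $n>0$ has a parent $n^-<n$, and every node has infinitely many children. We still write $\preceq$ for the prefix order.

\begin{lem}\label{lem:tree}
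There are admissible triples $(U_n,x_n,y_n)$, $n\in\omega$, and numbers $\ell_0<\ell_1<\cdots$ such that for every $n>0$, with $m=n^-$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} $\ell_n$ resolves $E_n=\{x_k,y_k\mid k<n\}$;
\item\label{cb} $U_n$ has diameter at most $2^{-n}$, and its closure in $F$ lies in $U_m$;
\item\label{cc} $\{x_n\}\cup K(U_n)\subseteq[y_m]_{\ell_n}$;
\item\label{cd} $x_k\not\subseteq y_n$ for all $k<n$;
\item\label{ce} in Case II, $x_n\not\subseteq y_m$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with any admissible triple and $\ell_0=0$. At stage $n>0$, choose $\ell_n>\ell_{n-1}$ satisfying \ref{ca}, and let $V=U_m\cap f^{-1}([y_m]_{\ell_n})$. Then $V$ is open and $y_m\in K(V)$, so $V\neq\emptyset$. In Case II, $y_m$ is not the greatest element of $K(V)$, so the open set $V\setminus f^{-1}(\dn y_m)$ is also non-empty. As $D$ is dense, we can choose $p\in D\cap V$, with $f(p)\not\subseteq y_m$ in Case II. Since $p\in D$, we have $x_k\not\subseteq f(p)$ for all $k<n$.

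Choose $\ell\geq\ell_n$ resolving $E_n\cup\{f(p)\}$. Apply Lemma~\ref{lem:admissible} to $\ell$ and a sufficiently small neighborhood of $p$. We obtain an admissible triple $(U_n,x_n,y_n)$ satisfying \ref{cb}, with $f(U_n)\subseteq[f(p)]_\ell$ and $x_n\in[y_n]_\ell$. Hence
\[ \{x_n\}\cup K(U_n)\subseteq[f(p)]_\ell\subseteq[y_m]_{\ell_n}, \]
which gives \ref{cc}. As $x_n,y_n\in[f(p)]_\ell$, conditions \ref{cd} and \ref{ce} follow from \eqref{eq:resolve} and the choice of $p$.
\end{proof}

Let $S=\{x_n\mid n\in\omega\}\subseteq X$. The points $x_n$ are distinct by \ref{cd}.

\begin{lem}\label{lem:closed}
$S$ is Cantor-closed in $X$.
\end{lem}
\begin{proof}
Put $T_n=\{x_t\mid n\preceq t\}$. If $0<n\preceq t$, then $y_t\in K(U_n)$ by \ref{cb}, and $x_t\in[y_t]_{\ell_n}$ by \ref{cc} at $t$. So \ref{cc} at $n$ gives
\begin{equation}\label{eq:cone}
\overline{T_n}\subseteq[y_{n^-}]_{\ell_n}\qquad(n>0).
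\end{equation}
If $y_n\in X$, then $y_n=x_n$ by admissibility. It therefore suffices to show that a point $z\in\overline S$ distinct from all $x_n$ and $y_n$ is not in $X$.

Suppose $z\in\overline{T_m}$, and choose $\ell$ with $z\notin[y_m]_\ell$. By \eqref{eq:cone}, $T_n\subseteq[y_m]_\ell$ for all but finitely many children $n$ of $m$. Since $z\neq x_m$, it follows that $z\in\overline{T_n}$ for one of the remaining children. Starting at the root, we obtain an infinite branch $B$ with $z\in\overline{T_n}$ for all $n\in B$. By \ref{cb} and completeness, there is $p\in\bigcap_{n\in B}U_n$. For each $n>0$ in $B$, both $z$ and $f(p)$ lie in $[y_{n^-}]_{\ell_n}$. Hence $z=f(p)\notin X$.
\end{proof}

\begin{lem}\label{lem:homeo}
$S$ is homeomorphic to $S_0$ in Case I, and to $S_2$ in Case II.
\end{lem}
\begin{proof}
We first show by induction on $j$ that
\begin{equation}\label{eq:order}
x_j\subseteq y_k\quad\text{implies}\quad k\preceq j\ \text{ in Case I},\quad\text{and}\quad k=j\ \text{ in Case II}.
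\end{equation}
Suppose $x_j\subseteq y_k$ and $k\neq j$. Then $k<j$ by \ref{cd}. Let $m=j^-$. By \ref{ca}, \ref{cc}, and \eqref{eq:resolve}, we have $y_m\subseteq y_k$, so $x_m\subseteq y_k$. In Case I, the induction hypothesis gives $k\preceq m\preceq j$. In Case II it gives $k=m$, contradicting \ref{ce}. This proves \eqref{eq:order}.

\emph{Case I.} Here $x_n=y_n$ is the greatest element of $K(U_n)$, so $k\preceq j$ implies $x_j\subseteq x_k$. Together with \eqref{eq:order}, this shows that the bijection $n\mapsto x_n$ from $S_0$ to $S$ maps the cone at $k$ onto the closed set $S\cap\dn x_k$. Its inverse is therefore continuous.

To see that the bijection is itself continuous, fix $i\in\omega$. We must show that $C=\{n\mid i\notin x_n\}$ is closed in $S_0$. The set $C$ is the union of the cones at its $\preceq$-minimal elements. If $n>0$ is one of these, then $i\in x_{n^-}\setminus x_n$, so $\ell_n\leq i$ by \ref{cc}. Hence $C$ is a finite union of cones.

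\emph{Case II.} For $k<n$, let $O_{k,n}=S\cap\up(x_k\cap\ell_n)$. For fixed $k$, these open sets form a neighborhood basis at $x_k$ in $S$. We claim that for fixed $n>0$ they partition $S$. By \ref{cc} and induction on $t$, each $x_t$ and each $y_t$ lies in $[b]_{\ell_n}$ for some $b\in E_n$. If $x_t\in[b]_{\ell_n}$ with $b\in\{x_j,y_j\}$ and $j<n$, then by \ref{ca} and \eqref{eq:order},
\[ x_t\in O_{k,n}\iff x_k\cap\ell_n\subseteq b\iff x_k\subseteq b\iff k=j. \]
This proves the claim. Thus $S$ is a $T_0$-space with a countable basis of clopen sets, so it embeds in $2^\omega$ and is metrizable. If $n$ is a child of $k$, then $x_k\cap\ell_n\subseteq y_k\cap\ell_n\subseteq x_n$, so $x_n\in O_{k,n}$. As $k$ has arbitrarily large children, $x_k$ is not isolated. Now \ref{F3} applies.
\end{proof}

The last two lemmas complete the proof of the following.

\begin{thm}\label{thm:sober}
Let $X\subseteq\Pw$ be sober, and let $A\subseteq\Pw\setminus X$ be analytic in the Cantor topology. If no $\bsigma2$-set contains $A$ and is disjoint from $X$, then some set that is Cantor-closed in $X$ is homeomorphic to $S_0$ or $S_2$.\qed
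\end{thm}

\section{Co-analytic spaces}\label{sec:coanalytic}

No definability assumption on $X$ has been used so far, so we first obtain a separation theorem.

\begin{thm}\label{thm:separation}
Let $A$ and $X$ be disjoint subsets of a quasi-Polish space $Y$, with $A$ analytic. Then some $C\in\bsigma2(Y)$ contains $A$ and is disjoint from $X$, or some $\bpi2$-subset of $X$ is homeomorphic to $S_0$, $S_D$, $S_1$, or $S_2$.
\end{thm}
\begin{proof}
By \ref{F1} we may assume $Y\subseteq\Pw$. A Scott-continuous map $\baire\to\Pw$ is Borel for the Cantor topology by Lemma~\ref{lem:basic}(1), so $A$ is analytic in the Cantor topology by \ref{F2}. Suppose there is no set $C$ as in the statement. Apply Theorem~\ref{thm:nonsober} if $X$ is not sober, and Theorem~\ref{thm:sober} if it is. The resulting set is Cantor-closed in $X$, hence belongs to $\bpi2(X)$ by Lemma~\ref{lem:basic}(1).
\end{proof}

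\begin{thm}[de Brecht]\label{thm:main}
For a co-analytic subset $X$ of a quasi-Polish space $Y$, exactly one of the following holds:
\begin{enumerate}
\item $X$ is quasi-Polish;
\item some $\bpi2$-subset of $X$ is homeomorphic to $S_0$, $S_D$, $S_1$, or $S_2$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:separation} with $A=Y\setminus X$. If (2) fails, then $A\in\bsigma2(Y)$, so $X$ is quasi-Polish by \ref{F1}.

To see that the alternatives exclude each other, it suffices by \ref{F1} to check that none of the four spaces is quasi-Polish. Quasi-Polish spaces are Baire spaces \cite[Corollary 52]{dB13}, whereas $S_D$, $S_1$, and $S_2$ are countable unions of nowhere dense points. Next, a non-empty countable $\bpi2$-subset of $\Pw$ is $G_\delta$ in the Cantor topology, so it has a Cantor-isolated point. By Lemma~\ref{lem:basic}(1), that singleton is the intersection of a relatively open set and a relatively closed set. No singleton $\{s\}$ in $S_0$ has this form, because an open set containing $s$ contains all but finitely many children of $s$, and a closed set containing $s$ contains all of them.
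\end{proof}

The proof gives slightly more than (2): however $Y$ is embedded in $\Pw$, the copy can be chosen Cantor-closed in $X$. For example, embed $2^\omega$ as $\{z\mid(\forall i)\,[2i\in z\Leftrightarrow 2i+1\notin z]\}$. The two topologies agree on this set, and only $S_2$ among the four spaces is Hausdorff. We thus recover Hurewicz's theorem for $2^\omega$, with a relatively closed copy of the rationals.

\end{document}
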